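\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\OO{{\mathcal O}}
\def\ZZ{{\mathcal Z}}
\def\FF{{\mathcal F}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\A{{\mathbb A}}
\def\Sy{{\mathbb S}}
\def\D{{\mathbb D}}
\def\V{{\mathbb V}}
\def\SO{{\mathrm{SO}}}
\def\SL{{\mathrm{SL}}}
\def\PSL{{\mathrm{PSL}}}
\def\Dih{{\mathrm{Dih}}}
\def\Fix{{\mathrm{Fix}}}
\def\hG{{\widehat G}}
\def\hN{{\widehat N}}
\def\hD{{\widehat\Delta}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Normal closures of hyperelliptic involutions]{Normal closures of hyperelliptic involutions of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

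\begin{abstract}
An involution of a closed 3-manifold is \textit{hyperelliptic} if its quotient is $S^3$. We prove that $\A_5$ is the only non-abelian finite simple group that acts on a 3-manifold and contains such an involution. More generally, we determine exactly which groups occur as the normal closure of a hyperelliptic involution in a finite group. All of them embed in $\SO(4)$ or in $\SO(3)\times\SO(3)$. No assumption is made on the number of components of the fixed-point set.
\end{abstract}

\maketitle

\section{Introduction}

An involution $h$ of a 3-manifold $M$ is called \textit{hyperelliptic} if $M/\gen h$ is homeomorphic to $S^3$, so that $h$ exhibits $M$ as the 2-fold branched cover of a link. Throughout, 3-manifolds are closed, connected, orientable and smooth, and group actions are faithful, smooth and orientation-preserving. We write $r$ for the number of components of the fixed-point set $\Fix(h)$. This number depends only on $M$, because $H_1(M;\Z_2)$ has dimension $r-1$ \cite[Sublemma 15.4]{sakuma}.

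On a Riemann surface of genus at least two, the hyperelliptic involution commutes with every automorphism. In a finite group acting on a 3-manifold it may have many conjugates. This is the main difficulty in the problem, raised in \cite{mecchia,zim18}, of describing the finite groups that contain a hyperelliptic involution.

The most studied case is that of non-abelian simple groups. For $r=1$, Zimmermann \cite{zim15} showed that only $\A_5$ occurs. For $r>2$, Mecchia \cite{mecchia} reduced the candidates to the groups $\PSL(2,q)$ with $q$ odd, together with $\PSL(3,5)$, $\mathrm{PSU}(3,3)$, $\mathrm M_{11}$ and $\A_7$. For $r=2$, Frisch Sbarra and Mecchia \cite{fsm} reduced them to the groups $\PSL(2,q)$ with $q$ odd, and they asked which groups in these lists really occur. Our first theorem gives the answer.

\begin{Theorem}\label{th:simple}
Let $G$ be a non-abelian finite simple group that acts on a 3-manifold $M$ and contains a hyperelliptic involution. Then $G\cong\A_5$. Moreover $r\le3$ and $H_1(M;\Z)\cong\Z_2^{\,r-1}$.
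\end{Theorem}

The statement is optimal: actions of $\A_5$ with $r=1$, $2$ and $3$ are described in the introduction of \cite{mecchia}.

Theorem~\ref{th:simple} is a special case of a classification valid for all finite groups, for which we need some notation. If $A$ is abelian, $\Dih(A)$ is the semidirect product $A\rtimes\Z_2$ in which $\Z_2$ acts by inversion. We reserve the name \textit{generalized dihedral} for the groups $\Dih(\Z_m\times\Z_n)$ with $m,n\ge1$. We put $\D_{2n}=\Dih(\Z_n)$ and $\V=\Z_2\times\Z_2$. The symbol $X\times_FY$ denotes a \textit{fibre product} over a common quotient $F$. The maps onto $\Z_2$ that we use are the sign of $\Sy_4$ and the map $\D_{2n}\to\Z_2$ with kernel $\Z_n$. Consider the following subgroups of $\SO(3)\times\SO(3)$, where $n\ge1$:
\begin{equation}\label{list}
\begin{gathered}
\V\times\D_{2n},\qquad \A_5\times\D_{2n},\qquad \Sy_4\times_{\Z_2}\D_{2n},\qquad \Sy_4\times_{\Sy_3}\D_{6n},\\
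\V\times\Sy_4,\quad \A_5\times\Sy_4,\quad \A_5\times\A_5,\quad \Sy_4\times_{\Z_2}\Sy_4,\quad \Sy_4\times_{\Sy_3}\Sy_4 .
\end{gathered}
\end{equation}
For $P$ in this list, $\widetilde P$ is its preimage under the double cover $\SO(4)\to\SO(3)\times\SO(3)$.

\begin{Theorem}\label{th:main}
Let $G$ be a finite group acting on a 3-manifold, let $h\in G$ be a hyperelliptic involution, and let $N$ be the normal closure of $h$ in $G$. Then $G/N$ is isomorphic to a subgroup of $\SO(4)$, and the following hold.
\begin{enumerate}
\item $N$ is generalized dihedral, or is isomorphic to $\A_5$, to $P$ or to $\widetilde P$ for some $P$ in the list \eqref{list}. In particular $N$ embeds in $\SO(4)$ or in $\SO(3)\times\SO(3)$.
\item If $r\ge3$ and $N$ is not generalized dihedral, then $r=3$ and $N$ is isomorphic to $\Sy_4$ or $\A_5$.
\item Every group named in part (1) occurs as $N$ for some action on $S^3$ or on $\mathbb RP^3$.
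\end{enumerate}
\end{Theorem}

The closest earlier result is \cite[Theorem 2]{mecchia}. It assumes that $r>2$ is odd, describes $G$ modulo its largest normal subgroup of odd order, and allows $\A_7$ and infinitely many groups $\PSL(2,q)$ as composition factors. From Theorem~\ref{th:main} we get the following, for every $r$.

\begin{Corollary}\label{cor:factors}
A finite group that acts on a 3-manifold and contains a hyperelliptic involution has at most two non-abelian composition factors, and they are isomorphic to $\A_5$.
\end{Corollary}

The \textit{sectional 2-rank} of a group is the least $d$ such that every 2-subgroup is generated by $d$ elements. For the groups considered here it is at most six, and the other question in \cite{fsm} is whether this is sharp. A short argument settles it.

\begin{Proposition}\label{prop:rank}
A finite group that acts on a 3-manifold and contains a hyperelliptic involution has sectional 2-rank at most five, and five is attained.
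\end{Proposition}

We do not determine which extensions of $G/N$ by $N$ are realized, so Theorem~\ref{th:main} is not a complete list of the groups $G$ themselves.

The proof of Theorem~\ref{th:main} starts from the fact that $h$ acts as $-1$ on $H_1(M;\Z)$. As a result $N$ behaves much like a group acting on a homology sphere, even when $H_1(M;\Z)$ is large. We detect fixed circles by equivariant cohomology, in the spirit of Sikora \cite{sikora}. The group theory follows the pattern used for homology spheres by Zimmermann and Mecchia \cite{zim02,mz}. We use geometrization and the theorems of Feit--Thompson, Gorenstein--Walter and Glauberman, but not the full classification of finite simple groups.

\subsection*{Organization of the paper}
Section~\ref{sect:homology} relates the action on homology to fixed-point sets. Section~\ref{sect:odd} treats normal subgroups of odd order, and Section~\ref{sect:simple} treats simple groups. The group $N$ is identified in Sections~\ref{sect:dihedral} and~\ref{sect:free}. Section~\ref{sect:end} contains the examples and completes the proofs.

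\section{The action on homology}\label{sect:homology}

Homology and cohomology have integer coefficients unless we say otherwise. For a finite group $X$ we denote by $X'$, $\ZZ(X)$, $\OO(X)$ and $\OO_p(X)$ the commutator subgroup, the centre, the largest normal subgroup of odd order and the largest normal $p$-subgroup. A \textit{four-group} is a group isomorphic to $\V$. We often use that $X'$ centralizes every cyclic normal subgroup of $X$.

The \textit{singular set} of an action is the set of points with non-trivial stabilizer. Point stabilizers embed in $\SO(3)$. The quotient of a 3-manifold by a finite group is a 3-manifold, and the finite actions induced on it can be smoothed.

\begin{remark}\label{rem:circle}
Suppose that a finite group acting on a 3-manifold leaves a circle $K$ invariant. The elements that preserve the orientation of $K$ are called \textit{$K$-rotations}. They form an abelian group of rank at most two, and those fixing $K$ pointwise form a cyclic group. Any other element is called a \textit{$K$-reflection}. It is an involution, it fixes two points of $K$, and it inverts every $K$-rotation (see \cite[Remark 1]{mecchia}). In particular, such a group is generalized dihedral if it is generated by involutions.
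\end{remark}

\begin{Lemma}\label{lem:basic}
Let $G$ be a finite group acting on a 3-manifold $M$.
\begin{enumerate}
\item A hyperelliptic involution acts as $-1$ on $H_i(M)$ and $H^i(M)$ for $i=1,2$.
\item If $1\ne X\le G$ is generated by hyperelliptic involutions, then $M/X\cong S^3$ and $N_G(X)/X$ embeds in $\SO(4)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By the transfer, $1+h_*$ factors through $H_1(M/\gen h)=0$. The other cases follow from universal coefficients and Poincar\'e duality.

(2) Let $\Pi$ be the group of all lifts of elements of $X$ to the universal cover of $M$. By \cite{armstrong}, $\pi_1(M/X)=\Pi/\Pi_0$, where $\Pi_0$ is generated by the elements with fixed points. The same theorem, applied to $M/\gen d$, shows that $\Pi_0$ contains the preimage of $\gen d$ for each hyperelliptic $d\in X$. Hence $\Pi_0=\Pi$, and $M/X\cong S^3$ by the Poincar\'e conjecture. By geometrization, finite actions on $S^3$ are conjugate to orthogonal ones \cite{blp,mt}.
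\end{proof}

The next lemma does not require a hyperelliptic involution.

\begin{Lemma}\label{lem:normalizer}
Let $x$ and $g$ belong to a finite group acting on a 3-manifold $M$. Suppose that $x$ has prime order $p$ and acts trivially on $H_1(M)$, that $g$ acts on $H_1(M)$ as $\varepsilon=\pm1$, and that $gxg^{-1}=x^k$. Let $s\ge0$ be the number of components of $\Fix(x)$. Then:
\begin{enumerate}
\item $k\equiv\pm1 \pmod p$;
\item if $s\ge3$, then $k\equiv\varepsilon\pmod p$;
\item if $k\equiv\varepsilon\pmod p$ and $(p,s)\ne(2,2)$, then $g$ leaves each component of $\Fix(x)$ invariant.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $X=\gen x$. The element $g$ acts on the Borel spectral sequence
$$E_2^{i,j}=H^i(X;H^j(M))\Longrightarrow H^{i+j}_X(M).$$
It acts as $\varepsilon$ on $H^1(M)$ and $H^2(M)$. The automorphism $x\mapsto x^k$ acts as $k^i$ on the cohomology of $X$ in degrees $2i-1$ and $2i$, for any trivial coefficient module. Fix a multiple $n\ge6$ of $2(p-1)$, so that $g$ acts trivially on $E_2^{n,0}\cong\Z_p$.

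If $s=0$, then $H^n_X(M)=0$. So $E^{n,0}$ receives a non-zero differential from $E^{n-2,1}$, $E^{n-3,2}$ or $E^{n-4,3}$. On these groups $g$ acts as $\varepsilon k^{-1}$, $\varepsilon k^{-1}$ and $k^{-2}$, and therefore $k\equiv\pm1$. If $s=1$, the lemma follows from Remark~\ref{rem:circle}.

Let $s\ge2$. Since $n>3$, we have $H^n_X(M)\cong H^n_X(\Fix(x))\cong\Z_p^s$. Here $g$ permutes the standard basis $e_1,\dots,e_s$ as it permutes the components. The image of $E_2^{n,0}$ consists of the constant vectors. Also $E_2^{n-1,1}=E_2^{n-3,3}=0$, because $H^1(M)$ and $H^3(M)$ are torsion-free trivial modules. Thus $\Z_p^s$ modulo the constant vectors is $E_\infty^{n-2,2}$, on which $g$ acts as the scalar $\theta=\varepsilon k^{-1}$.

If $s=2$, then $\theta=1$ when $g$ preserves the two components and $\theta=-1$ when it exchanges them. If $s\ge3$, the constant vector $ge_i-\theta e_i$ has a zero entry and so vanishes. Hence $ge_i=e_i$ for all $i$, and $\theta=1$.
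\end{proof}

From now on $G$, $M$, $h$ and $N$ are as in Theorem~\ref{th:main}. Let $\Delta$ be the conjugacy class of $h$ in $G$, and let $N^+$ be the subgroup generated by the products of two elements of $\Delta$. It is generated by the commutators $[h,g]$, so $N^+\le G'$, and it has index at most two in $N$. By Lemma~\ref{lem:basic}, $N^+$ acts trivially on $H_1(M)$ and the elements of $hN^+$ act as $-1$.

\begin{remark}\label{rem:abelian}
Let a group $X$ be generated by a set of involutions, and suppose that their pairwise products generate an abelian group $X^+$. Each of these involutions $d$ inverts the generators $dd'$ of $X^+$. So either $X=\Dih(X^+)$, or $X=X^+$ is an elementary abelian 2-group. In particular, $N$ is generalized dihedral whenever $N^+$ is abelian of rank at most two.
\end{remark}

\section{Normal subgroups of odd order}\label{sect:odd}

\begin{Lemma}\label{lem:rank-two}
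Let $p$ be an odd prime and let $E\cong\Z_p\times\Z_p$ be a subgroup of $N$ normalized by $h$.
\begin{enumerate}
\item $E$ does not act freely.
\item If $h$ does not invert $E$, then at most two subgroups of order $p$ of $E$ have fixed points.
\item If $h$ neither inverts nor centralizes $E$, then the singular set of $E$ is $K\cup hK$ for an $E$-invariant circle $K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $h$ centralizes $E$, then $E$ acts on $M/\gen h\cong S^3$, where exactly two of its subgroups of order $p$ have fixed points. As $p$ is odd, the same holds on $M$.

Suppose that $h$ inverts $E$ and that $E$ acts freely. The group $E\gen h$ is generated by conjugates of $h$, so $h$ induces a hyperelliptic involution of $M/E$. In the exact sequence
$$H_2(M/E)\to H_2(E)\to H_1(M)_E$$
the involution $h$ acts as $-1$ on the outer terms. It acts trivially on $H_2(E)=\Lambda^2E\cong\Z_p$. So both maps vanish, a contradiction.

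In the remaining case $E=E_+\times E_-$, where $h$ centralizes $E_+\cong\Z_p$ and inverts $E_-\cong\Z_p$. The singular set $\Sigma$ of $E$ is a link, and its components are $E$-invariant by Lemma~\ref{lem:normalizer}(3). The group $E_-$ acts freely. Indeed, by the same lemma $h$ would preserve any component of $\Fix(E_-)$, and then $h$ would centralize or invert $E$ by Remark~\ref{rem:circle}.

Now $E_+$ acts on $Y=M/E_-\gen h\cong S^3$, and its fixed-point set is the image of $\Sigma$. The projection $M/\gen h\to Y$ is $E_+$-equivariant and has degree $p$. An equivariant map between 3-spheres with free $\Z_p$-actions has degree prime to $p$, so $E_+$ has fixed points on $Y$. They form a single circle, whence $\Sigma=K\cup hK$.
\end{proof}

\begin{Proposition}\label{prop:odd}
If $N$ is not generalized dihedral, then $\OO(N)$ is cyclic and is centralized by $N^+$.
\end{Proposition}

\begin{proof}
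Suppose that $\OO_p(N)$ is not cyclic for some odd $p$. By a theorem of P.~Hall (see \cite[Theorem 5.4.9]{gorenstein}), it has a characteristic subgroup that is either extraspecial of exponent $p$, or elementary abelian and not cyclic.

Suppose first that $R$ is an extraspecial characteristic subgroup of exponent $p$. There is a non-central $y\in R$ such that $h$ normalizes $E=\gen{y,\ZZ(R)}$ without inverting it. Indeed, if $h$ centralizes a non-central element, we take it as $y$. Otherwise $h$ inverts $R/\ZZ(R)$, hence centralizes $\ZZ(R)=R'$, and any $y$ will do. The $p$ non-central subgroups of order $p$ of $E$ are conjugate in $R$. By Lemma~\ref{lem:rank-two} they act freely and $\ZZ(R)$ has fixed points. By Lemma~\ref{lem:normalizer}(3), $R$ leaves a circle invariant. So $R$ is abelian, a contradiction.

Hence $N$ contains a non-cyclic elementary abelian $p$-subgroup $E$ that is normal in $G$. It contains an $h$-invariant subgroup of rank two, so some $x\in E\setminus\{1\}$ has fixed points. Then $E$ leaves a circle invariant and has rank two.

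We claim that $N^+$ centralizes $E$. This is clear if $h$ acts on $E$ as $\pm1$. Otherwise the singular set $K\cup hK$ of $E$ is $G$-invariant. The stabilizer of $K$ acts on $E$ by $\pm1$, and together with $h$ it generates $G$. So $G$ acts on $E$ through an abelian group, and the claim follows from $N^+\le G'$.

By Lemma~\ref{lem:normalizer}(3), $N^+$ preserves each component of $\Fix(x)$. It consists of rotations, since it centralizes $x$. By Remarks~\ref{rem:circle} and~\ref{rem:abelian}, $N$ is generalized dihedral, contrary to the hypothesis.

Thus the Fitting subgroup of $\OO(N)$ is cyclic, and it is centralized by $G'\ge N^+\ge\OO(N)$. Since $\OO(N)$ is solvable, it equals its Fitting subgroup.
\end{proof}

\section{Simple groups acting trivially on homology}\label{sect:simple}

We count four-groups as dihedral. The Gorenstein--Walter theorem \cite{gw} states that if a finite group $X$ has dihedral Sylow 2-subgroups, then $X/\OO(X)$ is a 2-group, or is $\A_7$, or lies between $\PSL(2,q)$ and $\mathrm{P\Gamma L}(2,q)$ for some odd $q$. Recall that $L$ is \textit{quasisimple} if it is perfect and $L/\ZZ(L)$ is simple. The following proposition extends the treatment of homology spheres in \cite{zim02} to arbitrary 3-manifolds.

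\begin{Proposition}\label{prop:psl}
Let $L$ be a finite quasisimple group that acts on a 3-manifold $M$ and acts trivially on $H_1(M)$. If $L/\ZZ(L)$ has dihedral Sylow 2-subgroups, then $L/\ZZ(L)\cong\A_5$.
\end{Proposition}

\begin{proof}
The cokernel of $H_1(M)\to H_1(M/\ZZ(L))$ is an equivariant quotient of $\ZZ(L)$. So $L$ acts trivially on the image and on the cokernel of this map. Being perfect, it acts trivially on $H_1(M/\ZZ(L))$. We may therefore assume that $L$ is simple. Since $\A_7$ contains $\A_6\cong\PSL(2,9)$, it suffices to exclude $L=\PSL(2,q)$ with $q=p^n\ge7$ odd.

Let $U\cong(\F_q,+)$ be a Sylow $p$-subgroup. Some $g\in L$ normalizes $U$ and acts on it as multiplication by an element $\alpha$ of order $(q-1)/2$. The eigenvalues of $g$ on the $\F_p$-vector space $U^*=H^2(U)$ are the $\alpha^{p^i}$ with $0\le i<n$. Let $J$ be the kernel of $H^4(U)\to H^4_U(M)$. By the Borel spectral sequence, $J$ has a $g$-invariant filtration by subquotients of
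$$H^2(U;H^1(M)),\qquad H^1(U;H^2(M)),\qquad H^0(U;H^3(M)).$$
The first two groups are sums of copies of $U^*$, and $g$ acts trivially on the third. We have $\alpha^2\neq1$, and $\alpha^2\ne\alpha^{p^i}$ because $0<|p^i-2|<(q-1)/2$. Hence
\begin{equation}\label{eq:weight}
\alpha^2\text{ is not an eigenvalue of $g$ on $J$.}
\end{equation}
But $\alpha^2$ is an eigenvalue on the symmetric square of $U^*$, which is contained in $H^4(U)$. So $H^4_U(M)\ne0$, and $U$ does not act freely.

The singular set $\Sigma$ of $U$ is a link. By Lemma~\ref{lem:normalizer}(3) its components are $U$-invariant, so $n\le2$. By Lemma~\ref{lem:normalizer}(1), an element of $\F_p^*$ that is a square in $\F_q$ equals $\pm1$. This leaves only $q=9$.

Now $\alpha^2=-1$, and $g$ exchanges the four subgroups of order three of $U$ in pairs. Let $X$ be one of them, let $\xi\in U^*$ have kernel $X$, and put $f=\xi\cdot g^*\xi\in H^4(U)$. Then $g^*f=-f$. By \eqref{eq:weight}, $f$ has non-zero image in $H^4_U(M)\cong H^4_U(\Sigma)$.

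Let $K$ be a component of $\Sigma$ with pointwise stabilizer $U_K$. The Borel construction of $K$ fibres over a circle with fibre $BU_K$. Since $H^3(U_K)=0$, the map $H^4_U(K)\to H^4(U_K)$ is injective. As $f$ restricts to zero on $X$ and on $\alpha X$, one of the other two subgroups has fixed points, and hence both do. Since $X$ was arbitrary, all four subgroups have fixed points.

It follows that $U/X$ fixes at least three circles in $M/X$. The map $H_1(M)\to H_1(M/X)$ is onto because $X$ has a fixed point, so $U$ and $g^2$ act trivially on $H_1(M/X)$. But $g^2$ inverts $U/X$, contradicting Lemma~\ref{lem:normalizer}(2).
\end{proof}

\begin{remark}\label{rem:outer}
Let $L\le N$ be isomorphic to $\A_5$ or $\SL(2,5)$. Then its normalizer in $N$ induces only inner automorphisms on $L$. Otherwise an element of order five would be conjugate in $N$ to its square, contradicting Lemma~\ref{lem:normalizer}(1).
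\end{remark}

\section{The case of dihedral Sylow 2-subgroups}\label{sect:dihedral}

\textit{In this section and the next we assume that $N$ is not generalized dihedral.} By Proposition~\ref{prop:odd} and Remark~\ref{rem:abelian}, the Sylow 2-subgroups of $N$ then have order greater than two.

Glauberman's $Z^*$-theorem \cite{glauberman} says that an involution of a finite group $X$ that commutes with none of its other conjugates is central modulo $\OO(X)$. Consequently $h$ commutes with some other element of $\Delta$.

\begin{remark}\label{rem:model}
Let a finite 2-group $T$ act on a $\Z_2$-homology 3-sphere. By Smith theory the fixed-point set of each subgroup is a $\Z_2$-homology sphere, possibly empty. By Dotzel and Hamrick \cite{dh}, there is an orthogonal action of $T$ on $S^3$ in which each subgroup has a fixed-point set of the same dimension. This gives an embedding $T\le\SO(4)$, which we call a \textit{linear model}. An involution acts freely if and only if it is $-I$ in the model, and every other involution fixes exactly one circle. A four-group with no free involution has exactly two fixed points.
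\end{remark}

\begin{Lemma}\label{lem:sylow}
Suppose that $r\ge3$, or that $r=1$ and no involution of $N$ acts freely. Then there are a Sylow 2-subgroup $S$ of $N$ and an involution $c\in\ZZ(S)\cap N^+$ such that $\Fix(c)$ has $r$ components. Moreover each component $K$ is invariant under $C_N(c)$, and the $K$-rotations in $S$ form a cyclic group.
\end{Lemma}

\begin{proof}
If $r=1$, then $M$ is a $\Z_2$-homology sphere. Take any $S$. The normal subgroup $S\cap N^+$ is non-trivial, so it contains a central involution $c$ of $S$. Put $K=\Fix(c)$. If the $K$-rotations in $S$ did not form a cyclic group, they would include a four-group containing $c$. By Remark~\ref{rem:model} this four-group would fix a point of $K$, and hence all of $K$, which is impossible.

Let $r\ge3$. Choose $h'\in\Delta\setminus\{h\}$ commuting with $h$, and put $W=\gen{h,h'}$. By \cite[Lemma 1]{rz}, when $r\ge 3$, an involution other than $h$ that commutes with $h$ and fixes $r$ circles acts as a reflection on every component of $\Fix(h)$. So $W$ has $2r$ fixed points.

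The involution induced by $h'$ on $M/\gen h\cong S^3$ fixes one circle $a$, the image of $\Fix(h')\cup\Fix(hh')$. The fixed points of $W$ cut $a$ into $2r$ arcs. The preimages of these arcs are circles reflected by $h$, and they are alternately components of $\Fix(h')$ and of $\Fix(hh')$. As $hh'\in N^+$, Lemma~\ref{lem:normalizer}(3) shows that $C_N(hh')$ preserves each of the $r$ components of $\Fix(hh')$.

It follows that $C_N(W)$ preserves $r\ge3$ disjoint arcs of $a$, so it acts trivially on $a$. Hence it fixes the fixed points of $W$. Four-groups are self-centralizing in $\SO(3)$, so $C_N(W)=W$.

Choose $S\ge W$. If $S\ne W$, then $\ZZ(S)$ is a subgroup of order two of $W$, and $N_S(W)$ exchanges the other two involutions of $W$. These two then both lie in $\Delta$, and we rename them $h$ and $h'$. In either case $c=hh'$ is central in $S$. For each component $K$ of $\Fix(c)$, a $K$-rotation of order two in $S$ centralizes $W$, and so equals $c$. Hence the $K$-rotations in $S$ form a cyclic group.
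\end{proof}

\begin{Proposition}\label{prop:dihedral}
Under the hypotheses of Lemma~\ref{lem:sylow}, $N$ is isomorphic to $\Sy_4$ or $\A_5$, and $r\le3$.
\end{Proposition}

\begin{proof}
By Remark~\ref{rem:circle}, $S$ is cyclic or dihedral. By Proposition~\ref{prop:odd}, $\OO(N)\le C_N(c)$. If $N/\OO(N)$ were a 2-group, then $N=C_N(c)$ would preserve a component $K$ of $\Fix(c)$ and be generalized dihedral. So $S$ is dihedral, by Burnside's transfer theorem, and $N/\OO(N)$ contains a copy of $\A_4$, by the Gorenstein--Walter theorem.

Hence $S\cap N^+$ contains a four-group, and therefore a $K$-reflection. This element both centralizes and inverts $\OO(N)$, so $\OO(N)=1$. Since $N$ is generated by involutions, the Gorenstein--Walter theorem, Proposition~\ref{prop:psl} and Remark~\ref{rem:outer} leave only $\Sy_4$ and $\A_5$.

In both cases $N^+$ contains a subgroup $V\rtimes\gen x\cong\A_4$ with $c\in V\le S$. Each involution of $V$ fixes $r$ circles, and $V$ contains a reflection of each of them. So the singular set of $V$ projects to a trivalent graph $\Theta$ in $Y=M/V$ with $3r$ edges and $2r$ vertices. The element $x$ permutes the edges freely.

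In the rest of the proof the coefficients are $\Z_2$. For a $\Z_2[\gen x]$-module $A$ put $\nu(A)=\dim(x-1)A$. This is additive in short exact sequences. The cellular chain complex of $\Theta$ gives
$$\nu(H_1(\Theta))\ge 2r-\tfrac43r=\tfrac23r .$$
By duality there is an exact sequence $H^1(Y\setminus\Theta)\to H_1(\Theta)\to H_1(Y)$. Since $V$ has a fixed point, $H_1(Y)$ is a quotient of $H_1(M)$, so $\nu(H_1(Y))=0$. A class in $H^1(Y\setminus\Theta)$ pulls back to a class that vanishes on the meridians of the singular set, and so extends over $M$. This gives an exact sequence $0\to H^1(V)\to H^1(Y\setminus\Theta)\to H^1(M)$, whence $\nu(H^1(Y\setminus\Theta))=2$. Therefore $\frac23r\le2$.
\end{proof}

\section{The case of a central free involution}\label{sect:free}

In this section either $r=2$, or $r=1$ and $N$ contains an involution that acts freely.

\subsection{Passing to a $\Z_2$-homology sphere}

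\begin{Lemma}\label{lem:cover}
There are a finite group $\hG$ acting on a $\Z_2$-homology 3-sphere and a cyclic normal 2-subgroup $Z$ with $\hG/Z=G$, such that:
\begin{enumerate}
\item every preimage of an element of $\Delta$ is an involution that has fixed points and inverts $Z$;
\item the preimage $\hN$ of $N$ contains a free involution $z$ that is central in $\hG$;
\item $Z=1$ if $r=1$, and $z\in Z$ if $r=2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $r=1$, put $\hG=G$, and let $z\in N$ be a free involution. By Remark~\ref{rem:model}, $z$ commutes with no other free involution. By the $Z^*$-theorem, $\OO(N)\gen z$ is normal in $N$.

Suppose that $z$ does not centralize the cyclic group $\OO(N)$. Then $z\notin N^+$, and $z$ inverts some $x\in\OO(N)$ of prime order. By Milnor \cite{milnor}, in a finite group acting freely on a $\Z_2$-homology sphere every involution is central. So $\gen{x,z}$ does not act freely, and $x$ has fixed points. By Lemma~\ref{lem:normalizer}(3), $z$ preserves a component of $\Fix(x)$. It acts there as a reflection, which is absurd. Thus $z$ centralizes $\OO(N)$, and so it is central in $N$. It is then the only free involution of $N$, and it is central in $G$.

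Let $r=2$, so that $H_1(M;\Z_2)\cong\Z_2$. We first replace $M$ by a rational homology sphere $M_1$. If $H_1(M;\Q)=0$, put $M_1=M$. Otherwise choose a knot that generates $H_1(M;\Q)\cong\Q$ and whose $|G|$ translates are disjoint. Let $X$ be the exterior of these translates. Choose meridians $m_i$ and longitudes $l_i$ equivariantly, with $m_i\cdot l_i=1$.

The map $H_1(\partial X;\Q)\to H_1(X;\Q)$ is onto, and its kernel $\Lambda$ is Lagrangian. So filling $X$ along the slopes $m_i+bl_i$ gives a rational homology sphere unless $\Lambda$ contains a non-zero vector $\sum u_i(m_i+bl_i)$. Since $\Lambda$ is isotropic, coefficient vectors $(u_i)$ belonging to different values of $b$ are orthogonal. Hence only finitely many $b$ fail. Choose an even $b$ that does not fail, and let $M_1$ be the filled manifold. The action of $G$ extends to $M_1$. As $b$ is even, $H_1(M_1;\Z_2)\cong\Z_2$ and $H_1(M_1/\gen h;\Z_2)=0$.

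The Sylow 2-subgroup $Z$ of $H_1(M_1)$ is cyclic and non-trivial, and the elements of $\Delta$ invert it, by the transfer. Every finite 2-group that is a quotient of $\pi_1(M_1)$ is cyclic. So the cover of $M_1$ with group $Z$ is a $\Z_2$-homology sphere. Let $\hG$ be the group of all lifts of $G$ to this cover, and let $z$ be the involution of $Z$. An element of $\Delta$ has a lift with a fixed point. This lift is an involution that inverts $Z$, so all the lifts are such involutions. They have fixed points by Remark~\ref{rem:model}.
\end{proof}

Let $\hD$ and $\hN^+$ be the preimages of $\Delta$ and $N^+$. The set $\hD$ generates $\hN$, its pairwise products generate $\hN^+$, and $\hN^+\le\hG'Z$. The group $\OO(\hN)$ embeds in $\OO(N)$, so it is cyclic and is centralized by $\hN^+$.

A four-group $V\le\hG$ that does not contain $z$ has exactly two fixed points. Since $V$ is self-centralizing in $\SO(3)$, we get
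\begin{equation}\label{eq:four}
C_{\hG}(V)=V\times\gen z .
\end{equation}

Write $\SO(4)=(S^3\times S^3)/\{\pm(1,1)\}$, and let $(\pi_1,\pi_2)$ be the projection onto $\SO(3)\times\SO(3)$. The \textit{left factor} $\ker\pi_2$ and the \textit{right factor} $\ker\pi_1$ are commuting copies of $S^3$. Their finite 2-subgroups are cyclic or generalized quaternion. We fix a Sylow 2-subgroup $T$ of $\hG$ and a linear model $T\le\SO(4)$.

\subsection{Roots and components}

A \textit{root} is an element of $\hG$ whose square is $z$. In any linear model, a root lies in exactly one of the two factors.

\begin{Lemma}\label{lem:roots}
Call a root \emph{left} or \emph{right} if it is conjugate to a root of $T$ in the left or right factor, respectively. No root is both left and right, and every left root commutes with every right root.
\end{Lemma}

\begin{proof}
Two roots of a 2-subgroup $R$ lie in different factors if and only if their product is an involution other than $z$. So the partition of the roots of $R$ into at most two classes does not depend on the model, and $N_{\hG}(R)$ permutes these classes. An element of odd order cannot exchange them. Neither can a 2-element $g$, as a linear model of $R\gen g$ shows. Hence $N_{\hG}(R)$ preserves each class. By Alperin's fusion theorem \cite[Section 7.2]{gorenstein}, two conjugate elements of $T$ are joined by a chain of conjugations, each taking place in some $R\le T$ by an element of $N_{\hG}(R)$. This proves the first assertion.

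Let $s$ be a left root, let $t$ be a right root, and put $X=\gen{s,t}$. The images of $s$ and $t$ are non-conjugate involutions generating the dihedral group $X/\gen z$. So a Sylow 2-subgroup of $X$ is generated by $s$ and a conjugate $t'$ of $t$. In a linear model we see that $s$ and $t'$ commute, and that $c=st'$ is an involution different from $z$. The image of $c$ is central in $X/\gen z$. So $c$ commutes with the elements of odd order of $X$ as well as with $s$ and $t'$, and it is central in $X$. Thus $X$ preserves the circle $\Fix(c)$. Having order four, $s$ and $t$ are rotations of this circle, and they commute.
\end{proof}

The \textit{components} of a finite group $X$ are its subnormal quasisimple subgroups. Distinct components commute. Together with the Fitting subgroup they generate the generalized Fitting subgroup $\FF^*(X)$, which contains its own centralizer.

\begin{definition}
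A \textit{block} is a subgroup of $\hN$ that is normal in $\hG$ and is either isomorphic to $\SL(2,5)$, or a quaternion group $Q_8$ on which $\hG$ induces an automorphism of order three.
\end{definition}

A subgroup $Q_8$ of $\SO(4)$ lies in one of the two factors, and its centralizer is the other factor. So the elements of order four of a subgroup $Q_8$ or $\SL(2,5)$ of $\hG$ are roots, and they are all left or all right.

\begin{Lemma}\label{lem:components}
A component $L$ of $\hN$ is isomorphic to $\A_5$ or is a block.
\end{Lemma}

\begin{proof}
The left roots and the right roots of $L$ generate two commuting normal subgroups of $L$. One of them is proper, hence central, and by symmetry we may assume that the right roots of $L$ are central in $L$. Put $R=T\cap L$, a Sylow 2-subgroup of $L$.

Suppose that $L$ contains a right root $t$. By the transfer, $R\cap\ZZ(L)\cap L'\le R'$, so $t\in R'$. But $R$ centralizes $t$, so $\pi_2(R)$ is abelian and $R'$ lies in the left factor. This is a contradiction.

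Hence $R\cap\ker\pi_1\le\gen z$, and $R/(R\cap\gen z)$ embeds in $\SO(3)$. So the simple group $L/\ZZ(L)$ has dihedral Sylow 2-subgroups. Proposition~\ref{prop:psl}, applied to the image of $L$ in $N^+$, shows that $L$ is isomorphic to $\A_5$ or $\SL(2,5)$. In the second case $L$ is normal in $\hG$. Otherwise $L$ and a conjugate component would give two commuting copies of $Q_8$ in the same factor of $\SO(4)$.
\end{proof}

\subsection{Structure of the normal closure}

\begin{Proposition}\label{prop:no-block}
If there is no block, then $N$ is isomorphic to $\A_5$, $\A_5\times\Z_2$, $\Sy_4$ or $\Sy_4\times\Z_2$.
\end{Proposition}

\begin{proof}
It suffices to show that $\hN$ is isomorphic to $\A_5\times\Z_2$ or $\Sy_4\times\Z_2$, for then $Z\le\gen z$.

Suppose that $\hN$ has a component $L$. Then $L\cong\A_5$, and $C_{\hN}(L)=\gen z$ by \eqref{eq:four}. So $L$ is the only component, and $\hN=L\times\gen z$ by Remark~\ref{rem:outer}.

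We may now assume that $\FF^*(\hN)=O\times Q$, where $O=\OO(\hN)$ and $Q=\OO_2(\hN)$.

\medskip
\textbf{Claim:} \textit{Some element $g\in\hG$ of odd order acts non-trivially on $Q$.}

Suppose not. The elements of odd order of $\hN$ lie in $\hN^+$, so they centralize $\FF^*(\hN)$ and belong to $O$. Hence $\hN/O$ is a 2-group, and $\hN^+=O\times Q^+$ with $Q^+\le Q$. The elements of odd order of $\hG$ act trivially on $\hN^+/O$ and on $\hN/\hN^+$, and therefore on $\hN/O$. So $\hG$ acts on $\hN/O$ through $T$. Since $\hN^+\le[\hN,\hG]Z$, it follows that $Q^+\le T'Z$.

The preimage of $T$ in $S^3\times S^3$ lies in a product of two cyclic or generalized quaternion groups. So $T'$ is abelian of rank at most two, and the same holds for $N^+\cong O\times Q^+/Z$. By Remark~\ref{rem:abelian}, $N$ is generalized dihedral. This contradiction proves the Claim.

\medskip
The left roots of $Q$ generate a cyclic or generalized quaternion group that is normal in $\hG$. It is not a block, so $g$ centralizes it. The same holds for the right roots.

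Suppose that $Q$ contains roots of both kinds. Then it contains a left root $s$ and a right root $t$ that each generate a normal subgroup of $Q$. The involution $c=st$ commutes with $g$, and $Q_0=C_Q(c)$ has index at most two in $Q$. The group $Q_0\gen g$ preserves the circle $\Fix(c)$, so $Q_0$ normalizes $\gen g$ by Remark~\ref{rem:circle}. As $g$ normalizes $Q_0$, it centralizes $Q_0$, and hence $Q$. This is a contradiction.

Therefore $\pi_1$ or $\pi_2$ embeds $Q/\gen z$ in $\SO(3)$. Since $g$ acts non-trivially on it, $Q/\gen z$ is a four-group. Since $Q$ is not a block, $Q\cong\Z_2^3$. By \eqref{eq:four}, $\hN/Q$ embeds in the stabilizer of $z$ in $\mathrm{Aut}(Q)$, which is $\Sy_4$. The group $\hN/Q$ is generated by involutions and has no non-trivial normal 2-subgroup. It is non-trivial because $N$ is not generalized dihedral. So $\hN/Q\cong\Sy_3$ and $\hN/\gen z\cong\Sy_4$.

Finally, let $y\in\hN$ have order three. Then $V=[Q,y]$ is a normal four-subgroup of $\hN$ that does not contain $z$. The group $\hN/V$ is a central extension of $\Sy_3$ by $\gen z$ and is generated by involutions, so it splits. Hence $\gen z$ is a direct factor of $\hN$.
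\end{proof}

\begin{Proposition}\label{prop:block}
If there is a block, then for some $P$ in the list \eqref{list} we have $N\cong\widetilde P$ if $r=1$, and $N\cong P$ if $r=2$.
\end{Proposition}

\begin{proof}
Let $L$ be a block, and put $S=T\cap\hN$ and $C=C_{\hN}(L)$. By symmetry we may assume that $S\cap L\cong Q_8$ lies in the left factor. Then $S\cap C$ lies in the right factor, so $z$ is the only involution of $C$. Since $L=[L,\hG]$, we have $L\le\hN^+$ and $Z\le C$.

Any two embeddings of $Q_8$ in $S^3$ are conjugate. So the embedding of $S\cap L$ in the left factor extends to $L$. By Remark~\ref{rem:outer}, each automorphism of $L$ induced by $\hN$ is the restriction of a unique element of $\mathrm{Inn}(S^3)=\SO(3)$. This defines a homomorphism $\lambda\colon\hN\to\SO(3)$ with kernel $C$, and $\lambda$ agrees with $\pi_1$ on $S$.

The image of $\hD$ in $\mathrm{Aut}(L)$ is a single $\hG$-conjugacy class of involutions. So one of the following holds:
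\begin{enumerate}
\item[(a)] $\lambda(\hN)=\lambda(L)$ is $\V$ or $\A_5$;
\item[(b)] $\lambda(L)=\V$, $\lambda(\hN)=\Sy_4$ and $\hN^+=\lambda^{-1}(\A_4)$.
\end{enumerate}

We will construct a homomorphism $\mu\colon\hN\to\SO(3)$ that agrees with $\pi_2$ on $S$, such that $(\lambda,\mu)$ has kernel $\gen z$ and its image $P$ is in the list, up to the order of the factors.

\medskip
\textit{Case 1: $C$ contains a block $R$.} Define $\mu$ from $R$ in the same way as $\lambda$ was defined from $L$. Note that $\mu(Z)=1$. The kernel of $(\lambda,\mu)$ centralizes $(S\cap L)(S\cap R)$. This group has centre $\gen z$ and contains a four-group not containing $z$. By \eqref{eq:four} the kernel is $\gen z$.

The image $P$ contains $\lambda(L)\times\mu(R)$. If (a) holds for $\lambda$ or for $\mu$, then $P=\lambda(\hN)\times\mu(\hN)$, which is in the list since $\V=\D_4$. Otherwise $P/(\V\times\V)$ is a subdirect product of two copies of $\Sy_3$ on which the two signs agree. So $P$ is $\Sy_4\times_{\Z_2}\Sy_4$ or $\Sy_4\times_{\Sy_3}\Sy_4$.

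\medskip
\textit{Case 2: $C$ contains no block.} We first show that $C^+=C\cap\hN^+$ is cyclic and central in $\hN^+$. By Lemma~\ref{lem:components} it has no components. The group $Q=\OO_2(C^+)$ is cyclic or generalized quaternion and is not a block. So the elements of odd order of $\hG$ centralize it, and $\hG=TC_{\hG}(Q)$. Thus the automorphisms of $Q$ induced by $\hN^+\le\hG'Z$ are induced by $\pi_2(T'Z)$.

The group $\pi_2(T'Z)$ is cyclic, because in a cyclic or dihedral 2-group the commutator subgroup and a cyclic normal subgroup generate a cyclic group. So $\mathrm{Inn}(Q)$ is cyclic, and $Q$ is cyclic. Hence $\FF^*(C^+)=\OO(C^+)\times Q$ is a cyclic normal subgroup of $\hG$ containing $Z$. It is centralized by $\hG'Z\ge\hN^+$, and so it equals $C^+$.

Put $B=\hN^+/L$. By (a) and (b), the central cyclic subgroup $B_0=C^+L/L\cong C^+/\gen z$ has index one or three in $B$. So $B$ is abelian, and its Sylow 2-subgroup $B_2\le B_0$ is cyclic. No element of $\hD$ lies in $L$. By Remark~\ref{rem:abelian}, either $\hN/L=\Dih(B)$, or $\hN/L=B$ has order two. In the second case all elements of $\hD$ have the same image, which forces $B=1$, a contradiction. Hence
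$$\hN/L=\Dih(B)=\OO(B)\rtimes\overline S,\qquad\text{where }\overline S=S/(S\cap L)=\Dih(B_2).$$

The map $\pi_2$ factors through $\overline S$ and is injective on $B_2$. We claim that it is injective on $\overline S$. If not, its kernel is generated by a central element $\rho\notin B_2$, and $|\overline S|\le4$. The images of the elements of $\hD$ generate the quotient $\overline S$ of $\hN$ and lie outside $B_2$, so one of them is $\rho$. Since $\overline S$ is abelian, after a conjugation $\rho$ is the image of some $d\in\hD\cap S$. Then $d$ is an involution in the left factor, so $d=z$. This is impossible, and the claim follows.

We can thus choose a subgroup $\mathrm O(2)\le\SO(3)$ that contains $\pi_2(\overline S)$ and satisfies $\pi_2(\overline S)\cap\SO(2)=\pi_2(B_2)$. Choose a homomorphism $\OO(B)\to\SO(2)$ that is injective on the cyclic group $\OO(B_0)$. Together with $\pi_2$ it defines $\mu\colon\hN\to\hN/L\to\mathrm O(2)$. The image of $\mu$ is some $\D_{2n}$, and $\mu^{-1}(\SO(2))=\hN^+$. So the kernel of $(\lambda,\mu)$ lies in $C^+$, and it equals $\gen z$.

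The image $P$ contains $\lambda(L)\times1$. In case (a) it is $\V\times\D_{2n}$ or $\A_5\times\D_{2n}$. In case (b), Goursat's lemma shows that it is $\Sy_4\times_{\Z_2}\D_{2n}$, or $\Sy_4\times_{\Sy_3}\D_{2n}$ with $n$ divisible by three.

\medskip
In both cases $\hN$ and $\widetilde P$ are central extensions of $P$ by $\Z_2$. Over the Sylow 2-subgroup $(\pi_1,\pi_2)(S)$ of $P$ both restrict to $S$. Restriction to a Sylow 2-subgroup is injective on $H^2(P;\Z_2)$, so $\hN\cong\widetilde P$. This settles the case $r=1$.

If $r=2$, then $N\cong P/(1\times\mu(Z))$. In Case 1 this is $P$. In Case 2, $\mu(Z)$ is a 2-subgroup of $\Z_n\le\D_{2n}$. The quotient is then the group of the same family with $n$ replaced by $n/|\mu(Z)|$.
\end{proof}

\section{Examples and proofs of the main results}\label{sect:end}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The assertion on $G/N$ is Lemma~\ref{lem:basic}(2). Parts (1) and (2) follow from Propositions~\ref{prop:dihedral}, \ref{prop:no-block} and~\ref{prop:block}, since
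$$\Sy_4\cong\Sy_4\times_{\Z_2}\D_2,\qquad \Sy_4\times\Z_2\cong\Sy_4\times_{\Z_2}\D_4,\qquad \A_5\times\Z_2\cong\A_5\times\D_2 .$$

We turn to (3). Every involution of $\SO(4)$ other than $-I$ is hyperelliptic on $S^3$. So $G=\A_5\le\SO(3)\le\SO(4)$ realizes $\A_5$. Next let $G=\Dih(\Z_{2m}\times\Z_{2n})$ act on $S^3\subset\mathbb C^2$ by diagonal matrices and complex conjugation. The normal closure of complex conjugation is $\Dih(\Z_m\times\Z_n)$.

Let $P$ be in the list \eqref{list}. Let $P_1\le\SO(3)\times\SO(3)$ be obtained from $P$ by replacing $n$ with $2n$ and a first factor $\V$ with $\A_4$, where these appear. Then $P$ is normal in $P_1$. Choose a pair of involutions $(a,b)\in P$, taking transpositions in the factors $\Sy_4$ and reflections in the dihedral factors. The commutators of $(a,b)$ with $P_1\cap(\SO(3)\times1)$ normally generate $P\cap(\SO(3)\times1)$. The conjugates of $b$ generate the second projection of $P$. So the normal closure of $(a,b)$ in $P_1$ is $P$.

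The two lifts $\pm h$ of $(a,b)$ to $\SO(4)$ are half-turns about complementary great circles, and $S^3/\gen{h,-I}\cong S^3$. So $(a,b)$ is hyperelliptic on $\mathbb RP^3$, and $G=P_1$ realizes $P$. The normal closure of $h$ in the preimage $\widetilde P_1$ maps onto $P$. It contains $-I$, which is the square of any lift of an involution $(v,1)\in P$. So $G=\widetilde P_1$ realizes $\widetilde P$ on $S^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:simple}]
Here $N=G$. The only non-abelian simple group in Theorem~\ref{th:main}(1) is $\A_5$, and $r\le3$ by part (2). Since $G=N^+$, the involution $h$ acts on $H_1(M)$ both trivially and as $-1$. Hence $H_1(M)\cong H_1(M;\Z_2)\cong\Z_2^{\,r-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:factors}]
The conclusion holds for the finite subgroups of $\SO(4)$ and of $\SO(3)\times\SO(3)$, and hence for $N$ and for $G/N$. So it suffices to show that $G/N$ is solvable when $N$ is not.

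By Theorem~\ref{th:main}, a non-solvable $N$ has a characteristic series whose factors are cyclic or isomorphic to $\V$, $\A_5$ or $\A_5\times\A_5$. So $\mathrm{Out}(N)$ is solvable. By the $Z^*$-theorem, $h$ commutes with some other $h'\in\Delta$. The group $C_G(N)$ acts on $M/\gen h\cong S^3$ with kernel of order at most two, and it preserves the circle fixed by $h'$. By Remark~\ref{rem:circle} it is solvable. Hence $G/N$ is solvable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Finite 2-subgroups of $\SO(4)$ are generated by four elements. So the sectional 2-rank is at most four if $r=1$, by Remark~\ref{rem:model}. The same bound for $r=2$ is \cite[Theorem 1.1]{fsm}.

Let $r\ge3$, let $T$ be a Sylow 2-subgroup of $G$, and let $B$ be generated by the hyperelliptic involutions of $T$. By \cite[Proposition 1]{mecchia}, $B$ has order two or is dihedral. So at most one involution of $B$ is not hyperelliptic. Let $X\le T$ and put $Y=X\cap B$. By Lemma~\ref{lem:basic}(2), $X/Y$ is generated by four elements.

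Write $\Phi$ for the Frattini subgroup. If $Y$ is cyclic, or if $X$ acts non-trivially on $Y/\Phi(Y)$, then the image of $Y$ in $X/\Phi(X)$ is cyclic. In that case five elements generate $X$.

Otherwise $Y$ is dihedral, and we choose a hyperelliptic involution $t\in Y\setminus\Phi(Y)$. Its conjugacy class in $Y$ is $t\Phi(Y)$, which is $X$-invariant. So $X=YC_X(t)$. The four-group $C_Y(t)$ induces an involution of $M/\gen t\cong S^3$ that fixes a circle, and $C_X(t)/\gen t$ preserves this circle. By Remark~\ref{rem:circle}, $X/Y$ is generated by three elements. Again five elements generate $X$.

For the example, let $F\le\SO(4)$ be generated by a left and a right copy of $Q_8$, so that $F/\{\pm I\}\cong\Z_2^4$. Choose a small disc in $S^3$ whose $|F|$ translates are disjoint. Cut two copies of $S^3$ along these discs and glue them crosswise. The result is a 2-fold branched cover of $S^3$, on which $F\times\Z_2$ acts with the second factor as covering group. This group needs five generators.
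\end{proof}

\end{document}
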